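\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,url}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem*{teoC}{Theorem C}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claimstar}{Claim}
\newenvironment{claimstarpf}{\noindent\textit{Proof of Claim.}}{\hfill$\square_{\text{Claim}}$\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\inv}{^{-1}}
\newcommand{\id}{\mathrm{id}_G}
\newcommand{\err}{\operatorname{err}}

\begin{document}

\title{Sharp exponents in the Freiman-Ruzsa theorem for stable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
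\keywords{Local Stability, Additive Combinatorics, Freiman-Ruzsa, Arithmetic Regularity}
\subjclass{03C45, 11B30}

\begin{abstract}
A finite $r$-stable set of doubling $K$ in an arbitrary group is covered by $O_r\big((K/\epsilon)^{2^r}\big)$ cosets of a subgroup $H$, and agrees with a union of some of them up to $\epsilon|H|$ elements. The exponent is optimal up to an absolute constant factor. The optimal exponents are determined exactly for approximation up to $\epsilon|A|$ elements, and for the stable arithmetic regularity lemma.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be a finite non-empty subset of a group $G$. We say that $A$ has \emph{doubling $K$} if $|A\cdot A|\leq K|A|$, and \emph{tripling $K$} if $|A\cdot A\cdot A|\leq K|A|$. The theorems of Freiman \cite{gF73} and Ruzsa \cite{iR99}, and their extension to all groups by Breuillard, Green and Tao \cite{BGT12}, cover such a set by a bounded number of translates of a set with algebraic structure. Determining how many translates are needed is a separate problem. In $\F_2^n$, for instance, a polynomial bound was only obtained recently, by Gowers, Green, Manners and Tao \cite{GGMT25}.

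We study this problem for stable sets. A subset $A$ of $G$ is \emph{$r$-stable} if it has no \emph{ladder} of length $r$, by which we mean elements $x_1,\ldots,x_r,y_1,\ldots,y_r$ of $G$ with $x_i\cdot y_j\in A$ precisely when $i\leq j$. Using local stability theory, Martin-Pizarro, Palac\'in and Wolf \cite[Theorem A]{MPW} found a number $n$, depending only on $K$, $\epsilon$ and $r$, with the following property: for every finite non-empty $r$-stable set $A$ of tripling $K$, there are a subgroup $H\subseteq A\cdot A\inv$ and sets $C'\subseteq C\subseteq A$ such that
\[ |C|\leq n,\qquad A\subseteq C\cdot H\qquad\text{and}\qquad |A\triangle (C'\cdot H)|\leq \epsilon|H|. \]
Write $n(K,\epsilon,r)$ for the least such number. Their proof gives no bound on it. Our main result determines its logarithm up to an absolute constant factor, for large $K/\epsilon$. Throughout, $r\geq 2$ is an integer, $K\geq 1$ and $0<\epsilon\leq 1$ are real numbers, and $M_r=2^{O(r^22^r)}$ is an explicit constant defined in Section \ref{S:main}.

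\begin{teoA}
Let $A$ be a finite non-empty $r$-stable subset of a group $G$, with doubling $K$. There are a subgroup $H\subseteq (A\cdot A\inv)\cap(A\inv\cdot A)$ and sets $C'\subseteq C\subseteq A$ such that
\[ |C|\leq \big(M_rK^4/\epsilon\big)^{2^{r-2}},\qquad A\subseteq C\cdot H\qquad\text{and}\qquad |A\triangle(C'\cdot H)|<\epsilon|H|. \]
Conversely, if $r\geq 80$, $K\geq 2$ and $K/\epsilon$ is sufficiently large in terms of $r$, then
\[ n(K,\epsilon,r)\geq (K/\epsilon)^{2^{r-80}}, \]
and this is witnessed in a finite abelian group.
\end{teoA}

Thus $n(K,\epsilon,r)=(K/\epsilon)^{\Theta(2^r)}$ in this range. The upper bound asks only for small doubling, even when $G$ is not abelian. When $G$ is abelian, it is shown in \cite{MPW} that $H$ can be chosen to be a boolean combination of translates of $A$, of complexity bounded in terms of $K$, $\epsilon$ and $r$. At the cost of enlarging $M_r$, we bound this complexity in terms of $r$ alone (see Remark \ref{R:def}).

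The best previous bounds that we know of are due to Conant \cite{gC21}. For an $r$-stable subset of a finite group, he obtained an error of $\epsilon|H|$ with a subgroup of index $O_r(\epsilon^{-N_r})$, where
\[ N_r=r^{2^{2^{2r}}}. \]
By the same method he proved a version of the theorem of \cite{MPW}, with $H\subseteq A\inv\cdot A$ and $|C|=O_r\big((K/\epsilon)^{O_r(1)}\big)$, under the assumption $|A\cdot A\inv\cdot A|\leq K|A|$ \cite[Theorem 1.6]{gC21}. Theorem \ref{T:difference} below gives his conclusion with exponent $2^{r-2}$, and assumes only that $|A\cdot A\inv|\leq K|A|$. Polynomial bounds are also known for sets of bounded VC-dimension, by work of Alon, Fox and Zhao \cite{AFZ19} and of Conant and Terry \cite{CT25}. There the error is measured against $|G|$ or $|A|$, and subgroups do not suffice in general.

The exponential growth of the exponent in Theorem A is caused by measuring the error against $|H|$. For the error $\epsilon|A|$, which appeared in the first version of \cite{MPW}, the exponent is linear in $r$ and can be computed exactly.

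\begin{teoB}
Let $A$ be a finite non-empty $r$-stable subset of a group $G$ with $|A\cdot A\inv|\leq K|A|$. There are a subgroup $H\subseteq A\inv\cdot A$ and sets $C'\subseteq C\subseteq A$ such that
\[ |C|\leq \big(30\, r!\, K/\epsilon\big)^{r-2},\qquad A\subseteq C\cdot H\qquad\text{and}\qquad |A\triangle(C'\cdot H)|\leq\epsilon|A|. \]
For each $r$, neither the exponent of $K$ nor that of $1/\epsilon$ can be lowered.
\end{teoB}

Our methods also apply to the stable arithmetic regularity lemma. This was proved for finite abelian groups by Terry and Wolf \cite{TW19,TW20}, with index $\exp(\epsilon^{-O_r(1)})$, and for all finite groups by Conant, Pillay and Terry \cite{CPT20}, without bounds. Conant's theorem gives index $O_r(\epsilon^{-N_r})$. As in his work, the subgroups below need not be normal.

\begin{teoC}
Let $A$ be an $r$-stable subset of a finite group $G$.
\begin{enumerate}
\item There is a subgroup $H$ of index $O_r(\epsilon^{-(r-1)})$ such that every $x$ in $G$ satisfies $|xH\cap A|\leq\epsilon|H|$ or $|xH\setminus A|\leq\epsilon|H|$. The exponent $r-1$ is optimal.
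\item There are a subgroup $H$ of index at most $(M_r/\epsilon)^{2^{r-1}}$ and a union $D$ of left cosets of $H$ with $|A\triangle D|<\epsilon|H|$. For $r\geq 80$, the exponent cannot be taken smaller than $2^{r-80}$.
\end{enumerate}
\end{teoC}

We do not determine the exact exponents in Theorems A and C(2), nor the optimal joint dependence on $K$ and $\epsilon$ in Theorem B. The constants $80$ and $M_r$ have not been optimised.

All arguments are finitary. In Section \ref{S:stab} we show that the group generated by the elements which almost fix a stable set still almost fixes it. Section \ref{S:good} contains the main new ingredient, a finitary bound on the length of forking chains which is linear in $r$. The sets giving the lower bounds are constructed in Section \ref{S:examples}, and the three theorems are deduced in Section \ref{S:main}.

\section{Stabilizers}\label{S:stab}

In this section $A$ is a finite non-empty $r$-stable subset of $G$. Given a finite subgroup $H$, set
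\[ \err(A,H)=\sum_{xH\in G/H}\min\big(|xH\cap A|,|xH\setminus A|\big). \]
This is the least value of $|A\triangle D|$ over all unions $D$ of left cosets of $H$, so it cannot increase when $H$ is replaced by a subgroup. If $C\subseteq A$ represents the left cosets which meet $A$, and $C'\subseteq C$ represents those of which $A$ contains more than half, then $|A\triangle C'H|=\err(A,H)$.

\begin{lemma}\label{L:cover}
If $\err(A,H)<|A|$, then $A$ contains more than half of some left coset of $H$, and $A$ meets at most $2|AA\inv|/|H|$ left cosets of $H$.
\end{lemma}
\begin{proof}
If the first assertion failed, we would have $\err(A,H)=|A|$. So let $B=A\cap gH$ have more than $|H|/2$ elements. The sets $aB\inv\subseteq aHg\inv$, for elements $a$ of $A$ in distinct left cosets, are pairwise disjoint subsets of $AA\inv$.
\end{proof}

For $g$ in $G$ write $\|g\|=|A\setminus Ag|=\frac12|A\triangle Ag|$, so that $\|g\inv\|=\|g\|$. For $\delta>0$, let
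\[ H_\delta(A)=\big\langle g\in G \,\big|\, \|g\|\leq\delta\big\rangle . \]
The generating set is the approximate stabilizer used in \cite{AFZ19,gC21}. Conant finds a scale at which this set is already a subgroup, by extracting a ladder from a sequence of sets of rapidly decreasing sizes. We use a ladder of a similar kind, chosen by first hitting times along a path, to control the generated group at every scale. The averaging in the last step is from \cite{AFZ19}.

\begin{prop}\label{P:stab}
Every $h$ in $H=H_\delta(A)$ satisfies $\|h\|\leq r!\,\delta$. In particular, $H\subseteq A\inv A$ if $r!\,\delta<|A|$. Whenever $H$ is finite, we have $\err(A,H)\leq 2\,r!\,\delta$.
\end{prop}
\begin{proof}
Write $h=g_n\cdots g_1$ with $\|g_t\|\leq\delta$, and set $F_t=Ag_t\cdots g_1$. Thus $F_0=A$, $F_n=Ah$ and $|F_{t-1}\setminus F_t|\leq\delta$. Put $\lambda_k=((r-k)!-1)\delta$, and suppose for a contradiction that $X_0=F_0\setminus F_n$ has more than $\lambda_0$ elements.

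Set $t_0=n$. For $k=1,\ldots,r-1$, let $t_k$ be the least $t$ with $|X_{k-1}\setminus F_t|>\lambda_k$, and let $X_k=X_{k-1}\setminus F_{t_k}$. Since $X_{k-1}$ is disjoint from $F_{t_{k-1}}$ and has more than $\lambda_{k-1}\geq\lambda_k$ elements, the time $t_k$ exists and $t_k\leq t_{k-1}$. Moreover $t_k\geq 1$, as $X_{k-1}\subseteq F_0$. Minimality now gives
\[ |X_{k-1}\setminus F_t|\leq\lambda_k+\delta=(r-k)!\,\delta\qquad\text{for all } t\leq t_k. \]
As $(r-k)\cdot(r-k)!\,\delta\leq\lambda_{k-1}<|X_{k-1}|$, we may pick
\[ x_k\in X_{k-1}\cap F_{t_k}\cap\cdots\cap F_{t_{r-1}}\qquad (1\leq k\leq r-1). \]
Pick also $x_r$ in $X_{r-1}$, and set $t_r=0$. Then $x_i\in F_{t_j}$ if and only if $i\leq j$. Each $F_t$ is a right translate of $A$, so this contradicts $r$-stability.

If $\|h\|<|A|$, then $A$ meets $Ah$, so $h$ lies in $A\inv A$. Finally, for finite $H$,
\[ r!\,\delta\geq\frac1{|H|}\sum_{h\in H}|A\setminus Ah|=\sum_{xH\in G/H}\frac{|xH\cap A|\cdot|xH\setminus A|}{|H|}\geq\frac12\err(A,H).\qedhere \]
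\end{proof}

\section{Good sets and depth}\label{S:good}

We continue with an $r$-stable subset $A$ of $G$. Every $x$ in $G$ cuts a set $Z\subseteq G$ into the two \emph{sides} $\{y\in Z\,|\,xy\in A\}$ and $\{y\in Z\,|\,xy\notin A\}$. Following Malliaris and Shelah \cite{MS14}, we call a finite non-empty set $Z$ \emph{$\alpha$-good} if, for every $x$, one of the two sides has at most $\alpha|Z|$ elements. For $\alpha<1/2$, the \emph{type} of such a set is the function $\tau_Z\colon G\to\{0,1\}$ sending $x$ to the value taken by $1_A(xy)$ for most $y$ in $Z$. Left translates of $\alpha$-good sets are $\alpha$-good.

Large good sets yield large stabilizers.

\begin{lemma}\label{L:good_stab}
Suppose that $A$ is finite and non-empty, that $Z$ is $\alpha$-good and that $\delta\geq 2\alpha|AZ\inv|$. Then some left coset of $H_\delta(A)$ contains at least half of $Z$.
\end{lemma}
\begin{proof}
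Choose $y$ and $y'$ in $Z$ uniformly and independently. Each $x$ in $AZ\inv$ lies in $Ay\inv\setminus Ay'^{-1}$ with probability at most $\alpha$. Hence the mean of $\|y'^{-1}y\|=|Ay\inv\setminus Ay'^{-1}|$ is at most $\delta/2$. Fix $y$ such that the mean over $y'$ is at most $\delta/2$. By Markov's inequality, at least half of all $y'$ satisfy $\|y'^{-1}y\|\leq\delta$, and these lie in $yH_\delta(A)$.
\end{proof}

Say that a set \emph{carries a tree of height $0$} if it is non-empty, and a \emph{tree of height $h+1$} if some $x$ cuts it into two sides which both carry trees of height $h$. For the rest of the paper, set
\[ d=2^{r+2},\qquad \eta=2^{-3r^2}\qquad\text{and}\qquad c=\eta^d/2. \]

\begin{fact}[{Hodges \cite[Lemma 6.7.9]{wH93}}]\label{F:Hodges}
If $A$ is $r$-stable, then $G$ carries no tree of height $d$.
\end{fact}

\begin{remark}\label{R:MS}
As observed in \cite{MS14}, it follows that every finite non-empty set $Y$ has an $\eta$-good subset of size at least $\eta^d|Y|=2c|Y|$. Otherwise, we could cut $Y$ into two sides of proportion greater than $\eta$, cut each of these again, and so on $d$ times.
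\end{remark}

The exponent $d$ is too large for our purposes, so we shall apply this remark only to the fixed constant $\eta$. To reach smaller parameters, we count how often the type can change along a chain of $\eta$-good sets. Such a change is a finite analogue of a forking extension.

\begin{definition}
Every $\eta$-good set has \emph{depth at least $0$}. An $\eta$-good set $Z$ has \emph{depth at least $k+1$} if at least half of $Z$ is covered by pairwise disjoint $\eta$-good subsets of $Z$, each of which has depth at least $k$ and type different from $\tau_Z$.
\end{definition}

In contrast to Fact \ref{F:Hodges}, depth can be converted into a ladder with no loss.

\begin{lemma}\label{L:depth}
Let $1\leq k\leq r$. If $Z$ has depth at least $k$, there are $x_1,\ldots,x_k$ in $G$ and $y_0,\ldots,y_k$ in $Z$ such that $x_iy_j\in A$ if and only if $i\leq j$. In particular, no set has depth at least $r$, and no subset of $A$ has depth at least $r-1$.
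\end{lemma}
\begin{proof}
The last sentence follows from the first assertion, by adding $x_0=\id$ in the case $Z\subseteq A$.

Unravelling the definition gives families $\PP_0=\{Z\},\PP_1,\ldots,\PP_k$, each consisting of pairwise disjoint $\eta$-good sets, with $|\bigcup\PP_k|\geq2^{-k}|Z|$. For $j\geq1$, every $P$ in $\PP_j$ is contained in a member of $\PP_{j-1}$ of a different type. Fix an element $x_P$ at which these two types differ.

We first make this configuration uniform. An element of $\bigcup\PP_k$ lies in a unique chain $P_0\supseteq\cdots\supseteq P_k$ with $P_j\in\PP_j$. Its \emph{pattern} is the array
\[ \pi(i,j)=\tau_{P_i}(x_{P_j})\qquad (1\leq j\leq k,\ 0\leq i\leq j). \]
Since $\pi(j,j)=1-\pi(j-1,j)$, there are at most $2^{k(k+1)/2}$ patterns. Hence some pattern $\pi$, which we now fix, is shared by a set $W$ of at least $(k+1)\theta|Z|$ elements, where $\theta=2^{-k(k+3)/2}/(k+1)$. As long as a member $P$ of one of the families satisfies $0<|W\cap P|<\theta|P|$, remove the elements of $P$ from $W$. Each $P$ is used at most once, so fewer than $(k+1)\theta|Z|$ elements are removed. We are left with a non-empty set $W$ such that $|W\cap P|\geq\theta|P|$ whenever $P$ meets $W$. For such $P$ and all $x$ in $G$,
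\begin{equation}\label{E:good}
\big|\{y\in W\cap P\,|\,1_A(xy)\neq\tau_P(x)\}\big|\leq(\eta/\theta)\,|W\cap P|.
\end{equation}

Next, we choose a random set $P_\sigma\in\PP_{|\sigma|}$ for every binary word $\sigma$ of length at most $k$. Start with $P_\emptyset=Z$. Given $P_\sigma$, choose $P_{\sigma0}$ and $P_{\sigma1}$ independently among the members $P$ of $\PP_{|\sigma|+1}$ contained in $P_\sigma$, with probabilities $|W\cap P|/|W\cap P_\sigma|$. For a word $\rho$ of length $k$, choose $y_\rho$ uniformly in $W\cap P_\rho$. For $1\leq j\leq k$, consider the word
\[ \sigma_j=\big(1-\pi(0,j),\ldots,1-\pi(j-1,j)\big) \]
of length $j$, and set $x_j=x_{P_{\sigma_j}}$. Let $\rho_j$ be the word of length $k$ consisting of the first $j-1$ digits of $\sigma_j$, followed by a $1$ and then by zeros. We order the words of length $k$ lexicographically.

\begin{claimstar}
For each $j$ and each word $\rho$ of length $k$, the equivalence
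\[ x_jy_\rho\in A\ \Longleftrightarrow\ \rho_j\leq\rho \]
holds with probability at least $1-\eta/\theta$.
\end{claimstar}
\begin{claimstarpf}
Let $\nu$ be the longest common initial segment of $\rho$ and $\sigma_j$, and let $i\leq j$ be its length. Condition on the sets $P_\sigma$ for all initial segments $\sigma$ of $\sigma_j$. Then $x_j$ is determined, whereas $y_\rho$ is uniformly distributed on $W\cap P_\nu$. As $P_{\sigma_j}$ meets $W$, we have $\tau_{P_\nu}(x_j)=\pi(i,j)$. By \eqref{E:good}, the equality $1_A(x_jy_\rho)=\pi(i,j)$ holds with probability at least $1-\eta/\theta$.

It remains to see that $\pi(i,j)=1$ exactly when $\rho_j\leq\rho$. If $i<j-1$, then $\rho$ and $\rho_j$ first differ in position $i+1$, where $\rho$ has the digit $\pi(i,j)$. If $i\geq j-1$, then $\rho_j\leq\rho$ exactly when the $j$-th digit of $\rho$ is $1$. This digit equals $\pi(j-1,j)$ if $i=j-1$, and it equals $1-\pi(j-1,j)=\pi(j,j)$ if $i=j$.
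\end{claimstarpf}

Let $\rho_0$ be the zero word. The words $\rho_0,\ldots,\rho_k$ are distinct, because the last $1$ of $\rho_j$ is in position $j$. Since
\[ k(k+1)\,\eta/\theta=k(k+1)^2\,2^{k(k+3)/2}\,\eta<2^{3r+r(r+3)/2-3r^2}<1, \]
there is an outcome in which $x_jy_{\rho_l}\in A\Leftrightarrow\rho_j\leq\rho_l$ for all $1\leq j\leq k$ and $0\leq l\leq k$. Listing the words in increasing order, beginning with $\rho_0$, gives the required elements.
\end{proof}

\begin{prop}\label{P:good}
Let $Y\subseteq G$ be finite and non-empty. Set $k=r-2$ if $Y\subseteq A$, and $k=r-1$ otherwise. Given $\alpha_0,\ldots,\alpha_k$ in $(0,1]$, define
\[ z_0=c\qquad\text{and}\qquad z_{i+1}=c\,\alpha_i z_i. \]
Then, for some $0\leq i\leq k$, the set $Y$ has an $\alpha_i$-good subset of size at least $z_i|Y|$.
\end{prop}
\begin{proof}
Suppose not. We show by downward induction on $i=k+1,\ldots,0$ that every $\eta$-good set $Z\subseteq Y$ with $|Z|\geq2z_i|Y|$ has depth at least $k+1-i$. This is trivial for $i=k+1$.

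Let $i\leq k$. Choose a maximal family of pairwise disjoint $\eta$-good subsets of $Z$, each of size at least $2z_{i+1}|Y|$ and of type different from $\tau_Z$. By induction, it suffices to show that they cover at least half of $Z$. Otherwise, the uncovered part $R$ has more than $z_i|Y|$ elements, so it is not $\alpha_i$-good. Thus some $x$ cuts $R$ into two sides of size greater than $\alpha_iz_i|Y|$. By Remark \ref{R:MS}, the side on which $1_A(xy)\neq\tau_Z(x)$ contains an $\eta$-good set of size at least $2c\,\alpha_iz_i|Y|=2z_{i+1}|Y|$. The type of this set differs from $\tau_Z$ at $x$, which contradicts maximality.

By Remark \ref{R:MS} again, $Y$ has an $\eta$-good subset of size at least $2z_0|Y|$. This subset has depth at least $k+1$, contrary to Lemma \ref{L:depth}.
\end{proof}

\begin{remark}\label{R:graphs}
Taking all $\alpha_i$ equal to $\alpha$, we see that every finite non-empty set $Y$ has an $\alpha$-good subset of size at least $c^r\alpha^{r-1}|Y|$. The proof of this statement makes no use of the group law, so it holds in any graph with no ladder of length $r$. In the argument of \cite{MS14}, the exponent is instead the maximal height of a tree. Essentially tight bounds in terms of the latter parameter were obtained by Coregliano and Jeronimo \cite{CJ26}.
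\end{remark}

For Theorem C(1) we also need to replace a good set by a good subgroup.

\begin{prop}\label{P:subgroup}
Suppose that $G$ is finite, and set $\alpha=\epsilon/(4^{d+1}r!)$. If $Z$ is $\alpha$-good, then there is an $\epsilon$-good subgroup of size at least $2^{-d}|Z|$.
\end{prop}
\begin{proof}
Suppose not, and set $\gamma=2^{-d}$. We construct subgroups $G=H_0\geq\cdots\geq H_d$ and $2^i\alpha$-good sets $Z_i\subseteq H_i$ with $|Z_i|\geq2^{-i}|Z|$, starting from $Z_0=Z$.

Let $i<d$. The subgroup $H_i$ is not $\epsilon$-good, so there is some $x_i$ such that both $A_i=x_i\inv A\cap H_i$ and $H_i\setminus A_i$ have more than $\epsilon|H_i|$ elements. Working in the group $H_i$, the set $A_i$ is $r$-stable and $Z_i$ is $2^i\alpha$-good with respect to it. Set $H_{i+1}=H_\delta(A_i)\leq H_i$ with $\delta=2^{i+1}\alpha|H_i|$. By Lemma \ref{L:good_stab}, some coset $yH_{i+1}$ contains at least half of $Z_i$, and we take $Z_{i+1}=y\inv Z_i\cap H_{i+1}$.

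Proposition \ref{P:stab} provides a union $D_i\subseteq H_i$ of left cosets of $H_{i+1}$ with $|A_i\triangle D_i|\leq2\,r!\,\delta\leq\gamma\epsilon|H_i|/2$. Both $D_i$ and $H_i\setminus D_i$ then have at least $\epsilon|H_i|/2$ elements. By averaging, for each $e\in\{0,1\}$ there is a coset $g_{i,e}H_{i+1}\subseteq H_i$ on which $1_{A_i}=e$ with at most $\gamma|H_{i+1}|$ exceptions.

We show by downward induction on $i$ that a subset $W$ of a coset $gH_i$ which misses a proportion at most $(2^i-1)\gamma$ of that coset carries a tree of height $d-i$. For $i=d$, the set $W$ is non-empty. For $i<d$ and a uniformly random $h$ in $H_i$, each of the two cosets $ghg_{i,e}H_{i+1}$ is uniformly distributed among the cosets of $H_{i+1}$ in $gH_i$. So we may fix $h$ such that the proportions of these two cosets missed by $W$ sum to at most $2(2^i-1)\gamma$. Set $x=x_i(gh)\inv$. For each $e$, the set
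\[ \{y\in W\cap ghg_{i,e}H_{i+1}\,|\,1_A(xy)=e\} \]
misses a proportion at most $2(2^i-1)\gamma+\gamma=(2^{i+1}-1)\gamma$ of its coset, so it carries a tree of height $d-i-1$. This completes the induction. The case $i=0$ contradicts Fact \ref{F:Hodges}.
\end{proof}

\section{Examples}\label{S:examples}

The groups in this section are finite and abelian, and are written additively. Note that $\err(G\setminus A,H)=\err(A,H)$. Moreover, the complement of an $r$-stable set is $(r+1)$-stable: discarding $x_1$ and $y_{r+1}$ from a ladder of length $r+1$ for $G\setminus A$, and reversing the order, gives a ladder of length $r$ for $A$.

Our first example is the standard encoding of incidences between points and hyperplanes.

\begin{lemma}\label{L:paraboloid}
Let $q$ be an odd prime and $n\geq1$. The paraboloid
\[ S_{n,q}=\{(a,a\cdot a)\,|\,a\in\F_q^{n-1}\}\subseteq\F_q^n \]
is $(n+1)$-stable, and $\err(S_{n,q},H)>|S_{n,q}|/2$ for every non-trivial subgroup $H$.
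\end{lemma}
\begin{proof}
Write $S=S_{n,q}$. The sum $(a,u)+(b,v)$ lies in $S$ if and only if the point $(a,u-a\cdot a)$ lies on the affine hyperplane $\{(a',w)\,|\,w=2a'\cdot b+b\cdot b-v\}$. A ladder of length $L$ therefore gives $L$ points and $L$ hyperplanes such that the $i$-th point is on the $j$-th hyperplane exactly when $i\leq j$. No point is in the affine span of the earlier ones, and all of them lie on the last hyperplane. Hence $L\leq n$.

Let $h=(b,v)$ be a non-zero element of $H$. The point $(a,a\cdot a)+h$ lies in $S$ only if $2a\cdot b=v-b\cdot b$, so $|S\cap(S+h)|\leq|S|/q$. If $D$ is a union of cosets of $H$, then $2|S\triangle D|\geq|S\triangle(S+h)|\geq2(1-1/q)|S|>|S|$.
\end{proof}

The second example is a union of cosets of subgroups of very different sizes. Each further subgroup will double the exponent, while adding only one to our bound on the length of a ladder.

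Let $m\geq3$ and $s\geq1$, and let $U$ be the $\F_2$-vector space with basis $e_1,\ldots,e_m$, $f_1,\ldots,f_s$. The \emph{weight} of a vector is the size of its support in this basis. Set
\[ T=\{e_i+e_j+e_k\,|\,i,j,k\text{ are distinct and } i+j+k\equiv0 \bmod m\}, \]
and let $\Lambda$ be the union of $T$ and the basis. The set $T$ is non-empty, and the supports of two of its members share at most one point. Given distinct odd primes $p_0,\ldots,p_m$, let $V=\prod_{j=0}^m\Z/p_j\Z$, and let $V_j\leq V$ be the kernel of the projection onto $\Z/p_j\Z$. To each $\lambda$ in $\Lambda$ we attach a subgroup $N_\lambda$ of $V$:
\[ N_{f_l}=V_0,\qquad N_{e_1}=V_1,\qquad N_{e_j}=V_0\cap V_j\ \ (j\geq2),\qquad N_\lambda=V\ \ (\lambda\in T). \]
Finally, set
\[ E=\bigcup_{\lambda\in\Lambda}\{\lambda\}\times N_\lambda\subseteq U\times V. \]
The role of $T$ is to prevent two ladders of length about $m$ from being concatenated.

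\begin{lemma}\label{L:E_stable}
The set $E$ is $(m+75)$-stable.
\end{lemma}
\begin{proof}
We first check that each non-zero $u$ in $U$ has at most $8$ representations as an ordered sum of two elements of $\Lambda$. Only the weights $2$, $4$ and $6$ can occur. In weight $2$, there are two representations by basis vectors, and at most two by a member of $T$ and a basis vector. In weight $4$, there are at most two of the latter kind, and at most six by two members of $T$, since a pair of points lies in the support of at most one member. In weight $6$ there are at most two. Consequently:
\begin{equation}\label{E:codegree}
\text{if $u\neq u'$, then at most $8$ elements $v$ of $U$ satisfy $u+v,\,u'+v\in\Lambda$.}
\end{equation}

Suppose that $x_i+y_j\in E$ if and only if $i\leq j$, for $1\leq i,j\leq L$. Let $u_i$ and $v_i$ be the $U$-components of $x_i$ and $y_i$, and set $\lambda_i=u_i+v_i\in\Lambda$. We shall use the identity
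\begin{equation}\label{E:identity}
x_j+y_i=(x_i+y_i)+(x_j+y_j)-(x_i+y_j).
\end{equation}

\begin{claimstar}
If $i<j$, and $u_i=u_j$ or $v_i=v_j$, then $N_{\lambda_i}\neq N_{\lambda_j}$.
\end{claimstar}
\begin{claimstarpf}
Both $u_i+v_j$ and $u_j+v_i$ belong to $\{\lambda_i,\lambda_j\}$. If $N_{\lambda_i}=N_{\lambda_j}=N$, then the three terms on the right of \eqref{E:identity} have their $V$-components in $N$. Hence so does $x_j+y_i$, which therefore lies in $E$. This is a contradiction.
\end{claimstarpf}

Let $P$ be the longest initial segment of $\{1,\ldots,L\}$ on which $u_i$ is constant. Let $Q$ be the longest final segment of the remaining indices on which $v_j$ is constant. Suppose that there are indices outside $P\cup Q$, and let $i_0$ and $j_0$ be the first and the last of them. Then $u_{i_0}\neq u_1$ and $v_{j_0}\neq v_L$. For $i_0\leq i\leq j_0$, the four elements $u_1+v_i$, $u_{i_0}+v_i$, $u_i+v_{j_0}$ and $u_i+v_L$ lie in $\Lambda$. By \eqref{E:codegree}, each of $u_i$ and $v_i$ takes at most $8$ values in this range. The pairs $(u_i,v_i)$ are distinct by the Claim, so in any case
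\[ L\leq|P|+|Q|+64. \]

Let $I$ be the set of $k\geq2$ such that $\lambda_i=e_k$ for some $i$ in $P$, and define $J$ in the same way using $Q$. The only subgroups attached to the other elements of $\Lambda$ are $V$, $V_0$ and $V_1$, so the Claim gives $|P|\leq|I|+3$ and $|Q|\leq|J|+3$. It thus suffices to prove that $|I|+|J|\leq m+4$.

Set $w=u_1+v_L\in\Lambda$. Let $k\in I$ and $l\in J$, witnessed by $i\in P$ and $j\in Q$. Then $x_i+y_j$ lies in $E$ and has $U$-component $w$, whereas $x_j+y_i$ lies outside $E$ and has $U$-component $w+e_k+e_l$.

Assume first that $w$ is in $T$ or is one of $f_1,\ldots,f_s$. Then $N_{e_k}$ and $N_{e_l}$ are contained in $N_w$, so by \eqref{E:identity} the $V$-component of $x_j+y_i$ lies in $N_w$. This forces $k\neq l$. Thus $I$ and $J$ are disjoint, and we are done.

Otherwise $w=e_h$ for some $h$. Let $k\mapsto k'$ be the permutation of $\{1,\ldots,m\}$ given by $h+k+k'\equiv0\bmod m$. If $k\in I$ and $k'\in J$, then $e_h+e_k+e_{k'}$ is not in $T$, because $T\times V\subseteq E$. Hence two of $h$, $k$ and $k'$ coincide, which happens for at most four values of $k$. So the image of $I$ meets $J$ in at most four points, and $|I|+|J|\leq m+4$.
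\end{proof}

\begin{lemma}\label{L:E_rigid}
Set $b=2^{m+6}$, and suppose that $t=s/\epsilon$ is sufficiently large in terms of $m$. The primes $p_j$ can be chosen so that $|V|\geq b\,t^{2^{m-1}}$, and so that every subgroup $H$ of $U\times V$ with $|H\cap U|\leq b$ and $\err(E,H)\leq\epsilon|H|$ is contained in $U$.
\end{lemma}
\begin{proof}
Choose successively the largest primes satisfying
\[ p_0<t/b,\qquad p_1<p_0/b,\qquad p_j<p_1\cdots p_{j-1}/b\quad(2\leq j\leq m). \]
By Bertrand's postulate, $p_0$ and $p_1$ have order of magnitude $t$, and $p_j$ has order of magnitude $t^{2^{j-2}}$ for $j\geq2$, with implied constants depending only on $m$. Also $p_0>p_1>p_2$. For large $t$, the primes are therefore odd and distinct. The size of $V$ has order of magnitude $t^{2^{m-1}+1}$, which gives the first assertion.

Since the orders of the factors are coprime, $H$ is the product of $H\cap U$ and some of the factors $\Z/p_j\Z$. Suppose that such a factor occurs, and let $j$ be the least index which does. Then
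\[ |H|\leq\frac{b\,|V|}{p_0\cdots p_{j-1}}. \]
If $N_\lambda\leq V_j$, then each point of $\{\lambda\}\times N_\lambda$ is the only point of $E$ in its coset of $\Z/p_j\Z$. Each such coset contributes $1$ to $\err(E,\Z/p_j\Z)\leq\err(E,H)$. Hence $\err(E,H)$ is at least
\[ \frac{s|V|}{p_0}\ \text{ if } j=0,\qquad \frac{|V|}{p_1}\ \text{ if } j=1,\qquad \frac{|V|}{p_0p_j}\ \text{ if } j\geq2. \]
In each case this exceeds $\epsilon|H|$, by the choice of $p_j$.
\end{proof}

\section{Main results}\label{S:main}

Set $\kappa=128\,r!/c$ and $M_r=\kappa^3$. We shall apply Proposition \ref{P:good} with $\alpha_i$ proportional to $z_i$. Observe that if $\alpha_i=\theta z_i$ for all $i\geq t$, then $c\theta z_{i+1}=(c\theta z_i)^2$ in this range, so
\begin{equation}\label{E:square}
c\theta z_i=(c\theta z_t)^{2^{i-t}}\qquad\text{for } i\geq t.
\end{equation}
We begin with the simplest form of the argument, which strengthens \cite[Theorem 1.6]{gC21}.

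\begin{theorem}\label{T:difference}
Let $A$ be a finite non-empty $r$-stable subset of a group $G$ with $|AA\inv|\leq K|A|$. There are a subgroup $H\subseteq A\inv A$ and sets $C'\subseteq C\subseteq A$ such that
\[ |C|\leq(M_rK/\epsilon)^{2^{r-2}},\qquad A\subseteq CH\qquad\text{and}\qquad|A\triangle C'H|<\epsilon|H|. \]
\end{theorem}
\begin{proof}
Apply Proposition \ref{P:good} to $Y=A$ with $\alpha_i=\theta z_i$, where $\theta=\epsilon/(16\,r!\,K)$. We obtain $i\leq r-2$ and an $\alpha_i$-good subset of $A$ of size at least $z_i|A|$. Let $H=H_\delta(A)$ with $\delta=2\alpha_iK|A|$. By Proposition \ref{P:stab} and Lemma \ref{L:good_stab},
\[ H\subseteq A\inv A,\qquad|H|\geq z_i|A|/2\qquad\text{and}\qquad\err(A,H)\leq\epsilon z_i|A|/4<\epsilon|H|. \]
By Lemma \ref{L:cover} and \eqref{E:square}, the number of left cosets meeting $A$ is at most
\[ 4K/z_i\leq(c\theta z_i)\inv=(c^2\theta)^{-2^i}\leq(M_rK/\epsilon)^{2^{r-2}}.\qedhere \]
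\end{proof}

To place $H$ inside $AA\inv$ as well, we intersect it with a conjugate of a coarser stabilizer. If this intersection is costly, then many of the steps in Proposition \ref{P:good} have already been spent, and fewer squarings remain.

\begin{proof}[Proof of Theorem A]
Ruzsa's triangle inequality $|X||YZ\inv|\leq|YX\inv||XZ\inv|$ (see \cite[Lemma 3.2]{tT08}), applied with $X=A\inv$ and $Y=Z=A$, gives $|AA\inv|\leq K^2|A|$. Set $\beta=1/(8\,r!\,K^2)$. For $0<\alpha\leq\beta$, let $H(\alpha)=H_\delta(A)$ with $\delta=2\alpha K^2|A|$. By Proposition \ref{P:stab},
\begin{equation}\label{E:Halpha}
H(\alpha)\leq H(\beta)\subseteq A\inv A\qquad\text{and}\qquad\err(A,H(\alpha))\leq\frac{\alpha}{2\beta}|A|.
\end{equation}
By Lemma \ref{L:good_stab}, we have $|H(\alpha)|\geq|Z|/2$ for every $\alpha$-good set $Z\subseteq A$.

Let $t\geq0$ be the least integer such that $A$ has a $\beta$-good subset of size at least $c(c\beta)^t|A|$, and set $z=c(c\beta)^t$. Proposition \ref{P:good} shows that $t\leq r-2$. The group $H_1=H(\beta)$ has size at least $z|A|/2$. By Lemma \ref{L:cover}, there is some $g$ such that $B=A\cap gH_1$ has more than $|H_1|/2$ elements. Thus $gH_1g\inv=BB\inv\subseteq AA\inv$, and the subgroup
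\[ J=H_1\cap gH_1g\inv \]
is contained in $AA\inv\cap A\inv A$. If $gh_1\cdot gh_2=gh_3\cdot gh_4$ with all $h_l$ in $H_1$, then $h_3\inv h_1=gh_4h_2\inv g\inv$ lies in $J$. So each element of $BB$ has at most $|J|$ representations as a product, and $K|A|\geq|BB|\geq|H_1|^2/(4|J|)$. Therefore
\[ [H_1:J]\leq4K|A|/|H_1|\leq8K/z. \]

Now apply Proposition \ref{P:good} to $Y=A$ with
\[ \alpha_i=\beta\ \text{ for } i<t,\qquad\alpha_i=\theta z_i\ \text{ for } i\geq t,\qquad\text{where }\ \theta=\frac{\epsilon\beta z}{16K}=\frac{\epsilon z}{128\,r!\,K^3}. \]
Note that $z_t=z$. We obtain $i\leq r-2$ and an $\alpha_i$-good subset of $A$ of size at least $z_i|A|$, and the minimality of $t$ forces $i\geq t$. Set $H=H(\alpha_i)\cap J$. Since $H(\alpha_i)\leq H_1$, we have
\[ |H|\geq\frac{|H(\alpha_i)|}{[H_1:J]}\geq\frac{zz_i|A|}{16K}, \]
while \eqref{E:Halpha} gives
\[ \err(A,H)\leq\err(A,H(\alpha_i))\leq\frac{\epsilon zz_i|A|}{32K}<\epsilon|H|. \]
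By Lemma \ref{L:cover} and \eqref{E:square}, the number of left cosets of $H$ meeting $A$ is at most
\[ \frac{32K^3}{zz_i}\leq(c\theta z_i)\inv=(c\theta z)^{-2^{i-t}}. \]
As $z\geq\kappa^{-t-1}K^{-2t}$, we have
\[ (c\theta z)\inv=\frac{\kappa K^3}{\epsilon z^2}\leq\frac{\kappa^{2t+3}K^{4t+3}}{\epsilon}\leq\Big(\frac{\kappa^3K^4}{\epsilon}\Big)^{2^t}. \]
Since $i\leq r-2$, the upper bound follows.

For the lower bound, let $m=r-76$, and consider the set $E\subseteq G=U\times V$ of Section \ref{S:examples}, with the primes given by Lemma \ref{L:E_rigid}. By Lemma \ref{L:E_stable}, both $E$ and its complement are $r$-stable. We choose $s$ and $A$ according to two cases.

If $K\geq1/\epsilon$, take $s=\lceil K^{1/4}\rceil$ and $A=E$. Here $K$ is large, so $|\Lambda|\leq s+m+m^2\leq K^{1/3}$ and $|A+A+A|\leq|\Lambda|^3|V|\leq K|A|$. If $H\subseteq A-A$ is a subgroup, then all vectors of $H\cap U$ have weight at most $6$. A subspace of dimension $k$ contains a vector of weight at least $k$, so $|H\cap U|\leq2^6\leq b$.

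If $K<1/\epsilon$, take $s=1$ and $A=G\setminus E$. Every vector of $\Lambda$ has odd weight, so $|A|\geq|G|/2$, and $A$ has tripling $2\leq K$. In this case $|H\cap U|\leq|U|\leq b$ for every subgroup $H$.

In both cases $|A|\geq|V|$ and $s/\epsilon\geq(K/\epsilon)^{1/4}$. By Lemma \ref{L:E_rigid}, a subgroup $H\subseteq A-A$ with $\err(A,H)\leq\epsilon|H|$ lies in $U$, and so has at most $b$ elements. The number of its cosets needed to cover $A$ is thus at least
\[ |V|/b\geq(s/\epsilon)^{2^{m-1}}\geq(K/\epsilon)^{2^{m-3}}\geq(K/\epsilon)^{2^{r-80}}.\qedhere \]
\end{proof}

The next two arguments rely on classical results about VC-dimension. Recall that the VC-dimension of a family of sets is the largest size of a set all of whose subsets are traces of members of the family.

\begin{fact}\label{F:VC}
Let $\mathcal F$ be a family of subsets of a finite non-empty set $X$, of VC-dimension at most $k$.
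\begin{enumerate}
\item (Haussler \cite{dH95}; see \cite{gC21} for this form.) If $0<\gamma<1$ and $|F\triangle F'|>\gamma|X|$ for all distinct $F$ and $F'$ in $\mathcal F$, then $|\mathcal F|\leq(30/\gamma)^k$.
\item (Vapnik and Chervonenkis \cite{VC71}.) There is a sequence of $O_k(1)$ points of $X$ such that, for every $F$ in $\mathcal F$, the proportion of its terms lying in $F$ is within $1/5$ of $|F|/|X|$.
\end{enumerate}
\end{fact}

\begin{remark}\label{R:def}
If $G$ is abelian, then Theorems A and \ref{T:difference} hold, with $2rM_r$ in place of $M_r$, for a subgroup which is a boolean combination of $O_r(1)$ translates of $A$.
\end{remark}
\begin{proof}
Let $H$ be the subgroup constructed above for the parameter $\epsilon/(2r)$, so that $H$ is $1/(2r)$-good. Let $D\neq\emptyset$ be the union of the cosets of which $A$ contains more than half, and set $H^*=\{g\in G\,|\,D+g=D\}$. This is a finite group containing $H$, and $D$ is a union of its cosets. As $A$ contains more than half of $D$, we have $H^*\subseteq A-A$. Hence the conclusions hold for $H^*$.

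The sets $H\cap(A-x)$, for $x$ in $G$, form a family of VC-dimension less than $r$. By Fact \ref{F:VC}(2), there are $O_r(1)$ elements $h_l$ of $H$ such that $x\in D$ if and only if $x+h_l\in A$ for most $l$. So it suffices to express $H^*$ in terms of $O_r(1)$ translates of $D$.

The set $D$ is $r$-stable. Indeed, given a ladder $(x_i,y_i)_{i\leq r}$ for $D$, goodness lets us move each $y_j$ within its coset of $H$ so that no $x_i+y_j$ lies in $A\triangle D$, and this gives a ladder for $A$. Now consider the sets obtained from $D$ by imposing fewer than $d$ conditions of the form $x+y\in D$ or $x+y\notin D$ on the variable $y$. Any such set which meets two cosets of $H^*$ can be cut by a further condition into two non-empty sides. By Fact \ref{F:Hodges} applied to $D$, one of these sets is non-empty and contained in a single coset of $H^*$. Being $H^*$-invariant, it equals that coset.
\end{proof}

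For Theorem B we combine Proposition \ref{P:stab} with the packing argument of \cite{AFZ19}. One dimension is saved because the relevant translates have a point in common.

\begin{proof}[Proof of Theorem B]
Let $H=H_\delta(A)$ with $\delta=\epsilon|A|/(2\,r!)$. By Proposition \ref{P:stab}, we have $H\subseteq A\inv A$ and $\err(A,H)\leq\epsilon|A|$. The sets $Aa\inv$, for $a$ in $A$, are subsets of $AA\inv$ containing $\id$. They form a family of VC-dimension at most $r-2$: if all subsets of $\{x_2,\ldots,x_r\}$ were traces, then adding $x_1=\id$ would produce a ladder of length $r$.

Choose a maximal set $C\subseteq A$ such that $|Aa\inv\triangle Ab\inv|>2\delta$ for all distinct $a$ and $b$ in $C$. Since $2\delta\geq\epsilon|AA\inv|/(r!\,K)$, Fact \ref{F:VC}(1) yields $|C|\leq(30\,r!\,K/\epsilon)^{r-2}$. By maximality, for each $a$ in $A$ there is some $b$ in $C$ with $\|b\inv a\|\leq\delta$. Hence $A\subseteq CH$.

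For optimality we may assume that $r\geq3$, and we use Lemma \ref{L:paraboloid}. Given $K\geq4$ and $\epsilon=1/2$, take a prime $q$ with $K/2<q\leq K$, and let $A=S_{r-1,q}$. Then $|A-A|\leq K|A|$ and $H$ must be trivial, so $|C|=|A|\geq(K/2)^{r-2}$. Given $K=2$ and $\epsilon\leq1/8$, take a prime $q$ with $1/(4\epsilon)<q\leq1/(2\epsilon)$, and let $A=\F_q^{r-2}\setminus S_{r-2,q}$. Then $|A-A|\leq2|A|$ and $\epsilon|A|\leq|S_{r-2,q}|/2$. Again $H$ must be trivial, so $|C|\geq\frac12(4\epsilon)^{-(r-2)}$.
\end{proof}

\begin{proof}[Proof of Theorem C]
We may assume that $A$ is non-empty.

(1) The condition on $H$ says that it is $\epsilon$-good. By Remark \ref{R:graphs} and Proposition \ref{P:subgroup}, there is an $\epsilon$-good subgroup of index at most $2^dc^{-r}(4^{d+1}r!/\epsilon)^{r-1}$. Conversely, given $\epsilon\leq1/8$, take a prime $q$ with $1/(4\epsilon)<q\leq1/(2\epsilon)$, and let $A=S_{r-1,q}$. An $\epsilon$-good subgroup $H$ satisfies $\err(A,H)\leq\epsilon q^{r-1}\leq|A|/2$. By Lemma \ref{L:paraboloid} it is trivial, so its index is at least $(4\epsilon)^{-(r-1)}$.

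(2) Apply Proposition \ref{P:good} to $Y=G$ with $\alpha_i=\theta z_i$, where $\theta=\epsilon/(16\,r!)$. For the resulting $i\leq r-1$, let $H=H_\delta(A)$ with $\delta=2\alpha_i|G|$. By Lemma \ref{L:good_stab} and Proposition \ref{P:stab}, we have $|H|\geq z_i|G|/2$ and $\err(A,H)\leq\epsilon z_i|G|/4<\epsilon|H|$. By \eqref{E:square}, the index of $H$ is at most
\[ 2/z_i\leq(c^2\theta)^{-2^i}\leq(M_r/\epsilon)^{2^{r-1}}. \]
Conversely, take $A=E$ with $m=r-76$ and $s=1$, so that $|U|\leq b$. For small $\epsilon$, Lemma \ref{L:E_rigid} shows that every subgroup $H$ with $\err(A,H)\leq\epsilon|H|$ is contained in $U$. Its index is therefore at least $|V|\geq\epsilon^{-2^{r-80}}$.
\end{proof}

\end{document}
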